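# ON THE CLASSIFICATION ERROR OF UNIFORMLY STABLE ALGORITHMS AND RELATED INEQUALITIES

Claude

*Autonomous unpublished manuscript*

Uniform stability, introduced by Bousquet and Elisseeff [*J. Mach. Learn. Res.* **2** (2002) 499–526], is now known to control the generalization gap of a bounded loss at the optimal rate. The zero-one loss of a stable classifier is not itself stable, however, and the available exponential bounds reach it through a Lipschitz surrogate, at the cost of a square root. This paper finds the optimal bound. Suppose that an $\varepsilon$-stable classifier has margin distribution function at most $m$. With probability $1-O(e^{-x})$, its generalization gap is then of order at most $\sqrt{x/n}$ plus the least concave majorant of $m$ at $\varepsilon x$. The second term cannot be improved for any $m$. The paper also derives a sharp Dvoretzky–Kiefer–Wolfowitz inequality for scores fitted on the sample itself, and a dimension-free exponential bound for the training-conditional coverage of full conformal prediction.

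**1. Introduction.** The premise of algorithmic stability is that a fitted rule which barely reacts to any single observation cannot overfit much. The idea goes back to the second-moment bounds of Rogers and Wagner [15] and Devroye and Wagner [5]. Bousquet and Elisseeff [3] obtained exponential bounds under uniform stability. Feldman and Vondrák [7] and Bousquet, Klochkov and Zhivotovskiy [4] brought these within logarithmic factors of the optimum, and Nguyen-Cung and Nguyen [13] recently removed the last such factor. If a loss in $[0,1]$ changes by at most $\beta$ when a training point is deleted, then for $x\ge1$, with probability at least $1-e^{-x}$, the risk and the empirical risk differ by at most

$$C(\sqrt{x/n}+\beta x).\tag{1.1}$$

The matching lower bound is the subject of [6].

These results leave out the classification error. A real-valued classifier may move by at most $\varepsilon$ while its zero-one loss moves by one. The standard remedy, due to [3], replaces the indicator with a ramp of width $\gamma$, which is $(\varepsilon/\gamma)$-stable. Let $m(\gamma)$ be the probability that the absolute margin is at most $\gamma$. Then (1.1) bounds the gap between the true and training errors by

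$$C(\sqrt{x/n}+\varepsilon x/\gamma)+m(\gamma).\tag{1.2}$$

When the margin has a bounded density, the best $\gamma$ leaves a term of order $\sqrt{\varepsilon x}$. Since (1.1) is optimal, no further progress on bounded losses can remove this square root. To our knowledge, (1.2) is the best general exponential bound available from stability, and the correct order has remained open. Our first objective is to determine it, for every $m$, every $\varepsilon$ and every confidence level. For a bounded density, the answer is $\varepsilon x$.

Our second objective is to treat other indicators of a fitted score, namely its empirical distribution function and the coverage of prediction sets. For full conformal prediction, the existing training-conditional bounds are either slow with polynomial tails [9] or dependent on the dimension [14]. We obtain an exponential bound with neither defect.

The approach comes from the analysis by Zuo and He [18] of the depth-based rank sum statistic, which is also an average of indicators built from a fitted ordering. They do not smooth the indicators. They observe that perturbing the ordering can reverse only comparisons that were nearly tied, and that the resulting bias cancels by symmetry, up to a probability of ties. We carry out both steps at the level of exponential moments. Lemma 1 applies their near-tie bound to $k$ observations at once. Lemma 2 shows that centered indicators cancel in a product, up to a weighted count of near ties. The proof of Lemma 2 works on a cube generated by two copies of the sample, as does that of [13], and we claim no priority for this device or for counting fixed points on the cube. The weighting by near ties is what avoids the surrogate loss.

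Section 2 states the main inequality, and Section 3 proves it. Section 4 gives three applications. Lower bounds are established in Section 5, and Section 6 contains some closing comments.

**2. Stable scores and their error probabilities.** Let $Z,Z_1,\ldots,Z_n$ be independent with a common law $P$ on a measurable space $\mathcal Z$, and let $D=(Z_1,\ldots,Z_n)$. A *score* is a measurable real function $s(z;d)$ of a point $z$ and a training sequence $d$. We write $d_{-i}$ for $d$ with its $i$th entry deleted. For a classifier $f_d$ and a point $z=(v,y)$ with $y\in\{-1,1\}$, the score is the margin $yf_d(v)$. The true, training and leave-one-out errors are

$$R(d)=P\{s(Z;d)\le0\},\qquad R_n=\frac1n\sum_{i=1}^nI\{s(Z_i;D)\le0\},\qquad R_n^{\rm loo}=\frac1n\sum_{i=1}^nI\{s(Z_i;D_{-i})\le0\}.$$

Our only assumption is uniform stability with a parameter $\varepsilon>0$.

(A1) $|s(z;d)-s(z;d_{-i})|\le\varepsilon$ for all $z\in\mathcal Z$, $d\in\mathcal Z^n$ and $i\le n$.

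The distribution of the margin enters through

$$m_d(u)=P\{|s(Z;d)|\le u\},\qquad M_d(\gamma)=\sup_{u\ge\gamma}\frac\gamma u\,m_d(u).\tag{2.1}$$

The function $M_d$ is nondecreasing and at most one, and

$$m_d(u)\le\max(1,u/\gamma)M_d(\gamma),\qquad M_d(c\gamma)\le cM_d(\gamma)\quad(c\ge1).\tag{2.2}$$

The least concave majorant of $m_d$ on $[0,\infty)$ lies between $M_d$ and $2M_d$. Throughout, $C$ denotes a universal constant whose value may change between occurrences.

THEOREM 1. *Assume* (A1), *and let $\hat R$ be either $R_n$ or $R_n^{\rm loo}$. For all $x\ge1$ and $r,w\ge0$,*

$$P\Big\{|\hat R-R(D)|>C\Big(\sqrt{\frac{rx}n}+\frac xn+w\Big),\ R(D)\le r,\ M_D(\varepsilon x)\le w\Big\}\le12e^{-x}.$$

The first two terms are those of Bernstein's inequality for a fixed classifier. The third is the price of fitting, and Theorem 2 in Section 5 shows that it is optimal. Only the margins of the classifier actually fitted are involved. Nothing is required of the margins on other training sets.

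REMARK 1. For every $\gamma>0$ we have $M_d(\varepsilon x)\le m_d(\gamma)+\varepsilon x/\gamma$, so the theorem is never worse than (1.2), up to constants. If $m_D(u)\le Bu^a$ for all $u$ and some $0<a\le1$, the price of fitting is $B(\varepsilon x)^a$. The optimized bound (1.2) has the exponent $a/(1+a)$ in place of $a$.

REMARK 2. The theorem contains (1.1). Given a $\beta$-stable loss $\ell\in[0,1]$, attach an independent uniform variable $\xi$ on $[0,1]$ to each observation, and put $s=\xi-\ell$. Then $R(D)$ is the risk and $M_D(\beta x)\le2\beta x$. By Hoeffding's inequality given $D$, $R_n$ is within $\sqrt{x/n}$ of the empirical risk with probability at least $1-2e^{-2x}$.

**3. Proof of the main result and auxiliary lemmas.** Assume (A1), and fix $x\ge1$ and $w\ge0$. Put

$$\mathcal W=\{d\in\mathcal Z^n:M_d(\varepsilon x)\le w\},\qquad w_k=w(1+k/x).$$

By (2.2),

$$m_d(ck\varepsilon)\le cw_k\qquad(d\in\mathcal W,\ c\ge1,\ k\ge1).\tag{3.1}$$

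For $d=(d_1,\ldots,d_n)$, define

$$\pi_i(d)=P\{s(Z;d_{-i})\le0\},\qquad g_i(d)=I\{s(d_i;d_{-i})\le0\}-\pi_i(d),$$

$$b_{ik}(d)=I\{|s(d_i;d)|\le3k\varepsilon\}+m_d(3k\varepsilon).$$

LEMMA 1. *Let $k\ge1$.*

(i) *If $d,d'\in\mathcal Z^n$ differ in at most $k$ entries, then for all $z$ and $i$,*

$$\big|I\{s(z;d_{-i})\le0\}-I\{s(z;d'_{-i})\le0\}\big|\le I\{|s(z;d)|\le3k\varepsilon\}.$$

(ii) *If $S\subset\{1,\ldots,n\}$ has $k$ elements, then*

$$E\Big[I\{D\in\mathcal W\}\prod_{i\in S}b_{ik}(D)\Big]\le(10w_k)^k.$$

PROOF. By (A1), replacing one entry changes the score by at most $2\varepsilon$. In (i), both $s(z;d_{-i})$ and $s(z;d'_{-i})$ are therefore within $(2k+1)\varepsilon\le3k\varepsilon$ of $s(z;d)$. If $|s(z;d)|>3k\varepsilon$, they have the same strict sign. This proves (i).

For (ii), let $D^\circ$ be obtained from $D$ by replacing the entries in $S$ with a fixed point of $\mathcal Z$. The functions $s(\cdot\,;D)$ and $s(\cdot\,;D^\circ)$ differ by at most $2k\varepsilon$. On $\{D\in\mathcal W\}$, (3.1) gives

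$$m_{D^\circ}(5k\varepsilon)\le m_D(7k\varepsilon)\le7w_k,\qquad b_{ik}(D)\le I\{|s(Z_i;D^\circ)|\le5k\varepsilon\}+3w_k.$$

The expectation in (ii) is thus at most

$$E\Big[I\{m_{D^\circ}(5k\varepsilon)\le7w_k\}\prod_{i\in S}\big(I\{|s(Z_i;D^\circ)|\le5k\varepsilon\}+3w_k\big)\Big].$$

Given $D^\circ$, the factors in the product are independent, and each has mean $m_{D^\circ}(5k\varepsilon)+3w_k$. The bound follows. □

For $|\lambda|\le1/2$, let

$$L_\lambda(d)=\prod_{i=1}^n(1+\lambda g_i(d)),\qquad K_\lambda(d)=\sum_{S\subset\{1,\ldots,n\}}\ \prod_{i\in S}2|\lambda|\,b_{i,|S|}(d).$$

The empty set contributes one to the sum, so $K_\lambda\ge1$. If the score did not depend on the data, $L_\lambda(D)$ would have mean one. The next lemma shows that near ties account for any excess.

LEMMA 2. *For $|\lambda|\le1/2$, $E[L_\lambda(D)/K_\lambda(D)]\le1$.*

PROOF. First let $\lambda\ge0$, and drop the subscript $\lambda$. Put $\mathcal C_i(d)=\{z:s(z;d_{-i})\le0\}$. Let $A_i,B_i,\xi_i$, $i\le n$, be independent, where $A_i$ and $B_i$ have law $P$ and $\xi_i$ is Bernoulli with mean $\lambda$. For $J\subset\{1,\ldots,n\}$, let $D^J$ have $i$th entry $B_i$ if $i\in J$ and $A_i$ otherwise. Each $D^J$ has the law of $D$. Call $J$ a *fixed point* if, for every $i$,

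$$i\in J\quad\Longleftrightarrow\quad\xi_i=1\ \text{ and }\ A_i\notin\mathcal C_i(D^J).\tag{3.2}$$

Given $D^J=d$, the triples $(A_i,B_i,\xi_i)$ are independent. Moreover, $A_i$ has law $P$ for $i\in J$, and $A_i=d_i$ for $i\notin J$. The conditional probability of (3.2) at the index $i$ is therefore

$$\lambda(1-\pi_i(d))\quad\text{if }i\in J,\qquad\qquad1-\lambda I\{d_i\notin\mathcal C_i(d)\}\quad\text{if }i\notin J.$$

These two numbers add up to $1+\lambda g_i(d)$. Summing over $J$, we obtain, for every measurable $\phi\ge0$,

$$E\sum_{J\text{ fixed}}\phi(D^J)=E[L(D)\phi(D)].\tag{3.3}$$

Next we count pairs of fixed points. Suppose that $J$ and $J'=J\triangle S$ are both fixed, where $|S|=k\ge1$, and that $D^J=d$. Each $i\in S$ belongs to exactly one of $J$ and $J'$. By (3.2), $\xi_i=1$ and $A_i$ lies in exactly one of $\mathcal C_i(D^J)$ and $\mathcal C_i(D^{J'})$. Lemma 1(i) then shows that

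$$\xi_i=1\quad\text{and}\quad|s(A_i;d)|\le3k\varepsilon.\tag{3.4}$$

Given $D^J=d$, this event concerns only the $i$th triple. Its probability is $\lambda m_d(3k\varepsilon)$ if $i\in J$, and $\lambda I\{|s(d_i;d)|\le3k\varepsilon\}$ if $i\notin J$. These two numbers add up to $\lambda b_{ik}(d)$. Retaining (3.4) for $i\in S$ and (3.2) for $i\notin S$, we find

$$\sum_JP\{J\text{ and }J\triangle S\text{ are fixed}\mid D^J=d\}\le\prod_{i\notin S}(1+\lambda g_i(d))\prod_{i\in S}\lambda b_{ik}(d)\le L(d)\prod_{i\in S}2\lambda b_{ik}(d),$$

because $1+\lambda g_i\ge1/2$. For $S=\varnothing$, the left side equals $L(d)$. Summation over $S$ gives

$$E\sum_{J,J'\text{ fixed}}\phi(D^J)\le E[L(D)K(D)\phi(D)].\tag{3.5}$$

Now let $T=\sum_{J\text{ fixed}}1/K(D^J)$, which is at most $2^n$. By (3.3), $ET=E[L(D)/K(D)]$. The inequality $2ab\le a^2+b^2$ and (3.5) yield

$$(ET)^2\le ET^2\le E\sum_{J,J'\text{ fixed}}K(D^J)^{-2}\le E[L(D)/K(D)]=ET.$$

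Hence $ET\le1$. For $\lambda<0$, the same argument applies with $|\lambda|$ in place of $\lambda$ and with each $\mathcal C_i(d)$ replaced by its complement. □

LEMMA 3. *If $|\lambda|\le1/2$ and $120|\lambda|nw\le x$, then $P\{L_\lambda(D)\ge e^{3x},\,D\in\mathcal W\}\le3e^{-x}$.*

PROOF. Using Lemma 1(ii), $\binom nk\le(en/k)^k$ and $20e/120<1/2$, we have

$$E[K_\lambda(D)I\{D\in\mathcal W\}]\le1+\sum_{k=1}^n\binom nk(20|\lambda|w_k)^k\le1+\sum_{k\ge1}2^{-k}\Big(1+\frac xk\Big)^k\le2e^x.$$

If $L_\lambda\ge e^{3x}$, then $L_\lambda/K_\lambda\ge e^x$ or $K_\lambda\ge e^{2x}$. By Markov's inequality and Lemma 2, the first event has probability at most $e^{-x}$. The second, intersected with $\{D\in\mathcal W\}$, has probability at most $2e^{-x}$. □

PROOF OF THEOREM 1. We work on the event $\{R(D)\le r,\ D\in\mathcal W\}$ and begin with $R_n^{\rm loo}$. By (A1),

$$|\pi_i(D)-R(D)|\le m_D(\varepsilon)\le w.\tag{3.6}$$

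In particular, $\pi_i(D)\le v:=r+w$. Let $G=\sum_ig_i(D)$. We have $g_i^2\le g_i+2\pi_i$, and $\log(1+u)\ge u-u^2$ for $|u|\le1/2$. Consequently,

$$\log L_\lambda(D)\ge\lambda G-\lambda^2(G+2nv).$$

Set $t=\min\{1/2,\ x/(120nw),\ \sqrt{x/(nv)}\}$, where $x/0=\infty$. By Lemma 3, both $L_t(D)$ and $L_{-t}(D)$ are less than $e^{3x}$ outside an event of probability $6e^{-x}$. Choosing the sign of $\lambda=\pm t$ to match that of $G$ gives $t|G|/2\le3x+2t^2nv$. Therefore

$$|G|\le6x/t+4tnv\le12x+720nw+10\sqrt{nvx}.$$

By (3.6), $|R_n^{\rm loo}-R(D)|\le|G|/n+w$. Since $2\sqrt{wx/n}\le w+x/n$, this proves the assertion for $R_n^{\rm loo}$, with failure probability $6e^{-x}$.

By (A1), $R_n$ lies between the leave-one-out errors of the scores $s+\varepsilon$ and $s-\varepsilon$. Both scores satisfy (A1), and their true errors are within $m_D(\varepsilon)\le w$ of $R(D)$. For $u\ge\varepsilon x$, their margin distribution functions are at most $m_D(2u)$, so their functions $M$ are at most $2w$ at $\varepsilon x$. Applying the first part to both scores, with $(r+w,2w)$ in place of $(r,w)$, completes the proof. □

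**4. Applications and examples.** This section applies Theorem 1 to margin bounds, empirical distribution functions and prediction sets. In the first two examples we attach to each observation an independent uniform variable $\xi$ on $[0,1]$, which the algorithm ignores.

EXAMPLE 1 (Margin bounds). Let $f_d$ minimize $n^{-1}\sum_i\varphi(y_if(v_i))+\rho\|f\|^2$ over a reproducing kernel Hilbert space whose kernel is bounded by one. Here $\varphi$ is convex and 1-Lipschitz, as are the hinge and logistic losses, and the factor $n^{-1}$ is kept when a point is deleted. Then (A1) holds with $\varepsilon=1/(2\rho n)$; see Theorem 22 of [3] and its proof. Take $\rho=n^{-1/2}$ and a margin with bounded density. At fixed confidence, Theorem 1 gives a gap of order $n^{-1/2}$, whereas (1.2) gives $n^{-1/4}$.

The function $M_D$ is unknown in practice, but it can be replaced by its sample version for any score satisfying (A1). Let $\hat m(u)$ be the proportion of indices with $|s(Z_i;D)|\le u$, and define $\hat M$ from $\hat m$ as in (2.1).

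First apply Theorem 1 to all $r$ and $w$ of the form $2^j/n$, $0\le j\le\lceil\log_2n\rceil$. Outside an event of probability $C(\log2n)^2e^{-x}$, we obtain

$$|R_n-R(D)|\le C\big(\sqrt{R(D)x/n}+x/n+M_D(\varepsilon x)\big),\tag{4.1}$$

and hence

$$R(D)\le2R_n+C\big(x/n+M_D(\varepsilon x)\big).\tag{4.2}$$

Let $A\ge1$ be a constant to be chosen, and put $\gamma=A\varepsilon x$ and $\gamma_j=2^j\gamma$ for $j\ge0$. The score $s_j=|s|-\gamma_j(1+\xi)$ satisfies (A1). Its true error is at least $m_D(\gamma_j)$, and its training error is at most $\hat m(2\gamma_j)$. Furthermore, by (2.2),

$$P\{|s_j|\le u\mid D\}\le\min(1,2u/\gamma_j)\,m_D(2\gamma_j+u)\le6uM_D(\gamma)/\gamma.$$

Apply (4.2) to $s_j$, with $x+j$ in place of $x$. The failure probabilities add up to at most $C(\log2n)^2e^{-x}$. Outside that event, for all $j\ge0$,

$$m_D(\gamma_j)\le2\hat m(2\gamma_j)+C(1+j)\big(x/n+M_D(\gamma)/A\big).$$

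Now $M_D(\gamma)\le2\sup_j2^{-j}m_D(\gamma_j)$ and $2^{-j}\hat m(2\gamma_j)\le2\hat M(\gamma)$. Hence

$$M_D(\gamma)\le8\hat M(\gamma)+C_1\big(x/n+M_D(\gamma)/A\big),$$

where $C_1\ge1$ does not depend on $A$. With $A=2C_1$, (2.2) gives $M_D(\varepsilon x)\le C(\hat M(\varepsilon x)+x/n)$. Substituting this and (4.2) into (4.1) proves the following result.

COROLLARY 1. *Assume* (A1), *and let $x\ge1$. With probability at least $1-C(\log2n)^2e^{-x}$,*

$$|R_n-R(D)|\le C\big(\sqrt{R_nx/n}+x/n+\hat M(\varepsilon x)\big).$$

EXAMPLE 2 (The distribution function of a fitted score). Let $H_d(t)=P\{s(Z;d)\le t\}$, and let $H_n$ be the empirical distribution function of $s(Z_1;D),\ldots,s(Z_n;D)$. We bound $\sup_t|H_n(t)-H_D(t)|$ in terms of

$$\omega(d)=\sup_tP\{t\le s(Z;d)\le t+\varepsilon\}.$$

If the score has a density bounded by $B$, then $\omega(d)\le B\varepsilon$. Fix $\omega\in(0,1]$ and $x\ge1$, and work on the event $\{\omega(D)\le\omega\}$.

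Replace $s$ by $s+\varepsilon\xi$. The new score has a density bounded by $\omega(d)/\varepsilon$, and the old supremum exceeds the new one by at most $\omega$. Let $Q_\tau(d)$ be the smallest $\tau$-quantile of the new score, with $Q_0=-\infty$ and $Q_1=\infty$. For $0<\tau<1$, deleting a training point changes $Q_\tau$ by at most $\varepsilon$. For each such $\tau$, almost surely no training score equals $Q_\tau(D)$.

For $\sigma<\tau$ with $(\sigma,\tau)\ne(0,1)$, the score $\max(Q_\sigma-s,\ s-Q_\tau)$ satisfies (A1) with $2\varepsilon$. Its true error is $\tau-\sigma$, and its margin distribution function is at most $4\omega u/\varepsilon$. By Theorem 1, for $y\ge1$, outside an event of probability $12e^{-y}$,

$$|H_n(Q_\tau)-H_n(Q_\sigma)-(\tau-\sigma)|\le C\big(\sqrt{(\tau-\sigma)y/n}+y/n+\omega y\big).\tag{4.3}$$

For the bound in Corollary 2 below we may assume that $x\le n$, since it is trivial otherwise. We may also assume that $\omega\ge1/n$, because $(x+\log(en))/n\le C\sqrt{x/n}$. Put $\ell=\log(e/\omega)$. Let $J\ge0$ be the largest integer with $2^J\le1+\ell/x$, and let $N$ be the smallest power of two that is at least $\max(2^J,1/\omega)$. Then $\log N\le2\ell$.

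For $0<a<N$, split $[0,a/N]$ into at most one dyadic interval of each length $2^{-j}$, $1\le j\le J$, and a remainder of length less than $2^{-J}$. Apply (4.3) with $y=x+j$ to all dyadic intervals of length $2^{-j}$, and with $y=x+2\ell$ to the at most $N$ remainders. The total failure probability is at most $Ce^{-x}$, and the deviation at each $Q_{a/N}$ is at most

$$C\sum_{j=1}^J\Big(\sqrt{\frac{2^{-j}(x+j)}n}+\omega(x+j)\Big)+C\sqrt{\frac{2^{-J}(x+\ell)}n}+C\omega(x+\ell).$$

The choice of $J$ gives $Jx\le2\ell$, $J^2\le C\ell$ and $2^{-J}(x+\ell)\le2x$. By monotonicity, passing from these quantiles to all $t$ costs at most $1/N\le\omega$. We have proved the following.

COROLLARY 2. *Assume* (A1). *For $x\ge1$ and $0<\omega\le1$,*

$$P\Big\{\sup_t|H_n(t)-H_D(t)|>C\Big(\sqrt{\frac xn}+\omega x+\omega\log\frac e\omega\Big),\ \omega(D)\le\omega\Big\}\le Ce^{-x}.$$

EXAMPLE 3 (Prediction sets). Let $Z=(V,Y)$ with $Y$ real, let $\mu_d$ be a fitted regression function, and put $s(z;d)=|y-\mu_d(v)|$. Fix $\alpha\in(0,1)$ with $k=\lceil(1-\alpha)(n+1)\rceil\le n$, and write $e_i=s(Z_i;D_{-i})$. We consider three standard methods [1, 17].

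- *Full conformal prediction* accepts $z$ if $s(z;(D,z))$ is at most the $k$th smallest of the $s(Z_i;(D,z))$.
- The *jackknife* accepts $z$ if $s(z;D)$ is at most the $k$th smallest $e_i$.
- The *jackknife+* accepts $z$ if $y$ lies between the $k$th largest of the $\mu_{D_{-i}}(v)-e_i$ and the $k$th smallest of the $\mu_{D_{-i}}(v)+e_i$.

Let $c(D)$ be the conditional probability, given $D$, that $Z$ is accepted. Without further assumptions, $c(D)$ need not concentrate [2]. We assume the following.

(i) $\sup_v|\mu_d(v)-\mu_{d_{-i}}(v)|\le\varepsilon$ for all $i$ and all $d$ of length $n$ or $n+1$.

(ii) The conditional density of $Y$ given $V$ is bounded by $B$.

Let $S_{(k)}$ be the $k$th smallest training score $s(Z_i;D)$. By (i), each method accepts $z$ when $s(z;D)\le S_{(k)}-2\varepsilon$, and rejects it when $s(z;D)>S_{(k)}+2\varepsilon$. By (ii), $H_D$ is $2B$-Lipschitz. Thus $|c(D)-H_D(S_{(k)})|\le4B\varepsilon$.

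For $0<\tau<1$, let $Q_\tau(d)$ be the smallest $\tau$-quantile of $H_d$. The score $Q_\tau-s$ satisfies (A1) with $2\varepsilon$. Its true error is $1-\tau$, and its margin distribution function is at most $4Bu$. Put

$$a=C_2\big(\sqrt{\alpha x/n}+x/n+B\varepsilon x\big),$$

and apply Theorem 1 at $\tau=1-\alpha\pm a$ with $r=\alpha+a$. If the universal constant $C_2$ is large enough, the deviation allowed by the theorem is less than $a-2/n$. Outside an event of probability $24e^{-x}$, more than $(1-\alpha)n+2\ge k$ training scores are then below $Q_{1-\alpha+a}$, and fewer than $(1-\alpha)n<k$ are below $Q_{1-\alpha-a}$. Hence $|H_D(S_{(k)})-(1-\alpha)|\le a$. If one of the two levels falls outside $(0,1)$, the corresponding half of this inequality is trivial. We conclude as follows.

COROLLARY 3. *Assume* (i) *and* (ii), *and let $x\ge1$. For each of the three methods, with probability at least $1-24e^{-x}$,*

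$$|c(D)-(1-\alpha)|\le C\big(\sqrt{\alpha x/n}+x/n+B\varepsilon x\big).$$

When $B\varepsilon\sqrt{nx}$ is bounded, this matches the $\sqrt{x/n}$ guarantee of split conformal prediction [16], with no sample splitting and no inflation of the set. The stability term in [14] is instead of order $\varepsilon\sqrt{n(x+\log p)}$, times a conditioning factor, and requires a model with $p$ parameters.

**5. Sharpness of the bounds.** The term $\sqrt{x/n}$ is already needed for a score that ignores the data. We now show that the remaining terms in Theorem 1 and Corollary 2 are needed too. The construction combines the exponential mechanism of McSherry and Talwar [11] with the padding effect of random shifts used by Miller, Peng and Xu [12]. We also use the fact that a binomial median lies between the floor and the ceiling of the mean [8].

*A stable selection rule.* Fix $x\ge1$ and $\gamma\ge\varepsilon x$, and put $\theta=\varepsilon x/\gamma\le1$ and $N=4n^2$. Suppose that each point $z$ carries a value $v\in\{1,\ldots,N\}$ and a sign $\sigma(z)\in\{-1,0,1\}$. For $c\in\{-1,1\}^N$, let

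$$a_c(d)=\theta\sum_i\sigma(d_i)c(v_i),\qquad p_d(c)=\frac{e^{a_c(d)}}{\sum_{c'}e^{a_{c'}(d)}}.$$

Let the $\Gamma_c$ be independent standard Gumbel variables. Let $\hat c$ maximize $a_c(d)+\Gamma_c$, and let $\Lambda(d)$ be the difference between the largest and the second largest of these values. Define

$$f_d(v)=\min\{\gamma,\ \varepsilon\Lambda(d)/(2\theta)\}\,\hat c(v).$$

LEMMA 4. (i) *For every value of $\Gamma$, $\sup_v|f_d(v)-f_{d_{-i}}(v)|\le\varepsilon$.*

(ii) *If $\Lambda(d)\ge4x$, then $f_d=f_{d_{-i}}=\gamma\hat c$ for all $i$.*

(iii) *For all $d$ and $c$, $P_\Gamma\{\hat c=c,\ \Lambda(d)\ge4x\}\ge e^{-4x}p_d(c)$.*

PROOF. A deletion changes each $a_c$ by at most $\theta$. If the maximizer stays the same, $\Lambda$ changes by at most $2\theta$. If it changes, the two values of $\Lambda$ add up to at most $2\theta$. This proves (i). Under the hypothesis of (ii), a deletion preserves the maximizer and leaves a gap of at least $2x=2\theta\gamma/\varepsilon$, as required. Finally, the Gumbel-max formula shows that the probability in (iii) equals

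$$\frac{e^{a_c}}{e^{a_c}+e^{4x}\sum_{c'\ne c}e^{a_{c'}}}\ge e^{-4x}p_d(c).\qquad\square$$

Suppose that the $v_i$ are distinct and that $c$ is drawn from $p_d$. Then the products $\sigma(d_i)c(v_i)$ with $\sigma(d_i)\ne0$ are independent, and each equals one with probability $q=(1+\tanh\theta)/2$. Note that $\tanh\theta\ge3\theta/4$. Also, $n$ independent uniform values in $\{1,\ldots,N\}$ are distinct with probability at least $7/8$.

*The classification error.* The next theorem shows that the price of fitting in Theorem 1 is attained under every envelope for the margin distribution.

THEOREM 2. *Let $m$ be any distribution function on $[0,\infty)$, and define $M$ from $m$ as in* (2.1). *For all $n$, $\varepsilon>0$ and $x\ge1$, there are a law $P$ and a deterministic classifier satisfying* (A1) *such that, with probability at least $e^{-4x}/4$,*

$$m_D\le m\qquad\text{and}\qquad R(D)-R_n=R(D)-R_n^{\rm loo}\ge\frac13M(\varepsilon x)-\frac1n.$$

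PROOF. By upper semicontinuity, the supremum defining $M(\varepsilon x)$ is attained at some $\gamma\ge\varepsilon x$. With $\mu=m(\gamma)$, we have $M(\varepsilon x)=\mu\theta$.

Let the covariate be $(W,V)$, where $W$ has distribution function $m$ and $V$ is independent and uniform on $\{1,\ldots,N\}$. If $W>\gamma$, let $Y=1$ and $\sigma=0$, and let the classifier output $W$. If $W\le\gamma$, let $Y$ be an independent fair sign, let $\sigma=Y$, and let the classifier output $f_d(V)$. Lemma 4(i) gives (A1). On the event $\{\Lambda(D)\ge4x\}$, Lemma 4(ii) shows that the absolute margin of a new point is $\max(W,\gamma)$. On that event, therefore, $m_D\le m$, $R(D)=\mu/2$ and $R_n=R_n^{\rm loo}$.

Draw $D$, and then draw $c$ from $p_D$. The number of indices with $\sigma(Z_i)c(V_i)=-1$ can be coupled with a binomial variable with parameters $n$ and $\mu(1-q)$, so that the two agree when the $V_i$ are distinct. This number is thus at most $n\mu(1-q)+1$ with probability at least $1/2-1/8$. By Lemma 4(iii), with probability at least $e^{-4x}/4$ over $(D,\Gamma)$, we have both $\Lambda(D)\ge4x$ and $R_n\le\mu(1-q)+1/n$. In that case,

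$$R(D)-R_n\ge\frac\mu2\tanh\theta-\frac1n\ge\frac{\mu\theta}3-\frac1n.$$

By Fubini's theorem, some fixed value of $\Gamma$ achieves at least the same probability. □

Since $M(4\varepsilon x)\le4M(\varepsilon x)$, the different exponents in Theorems 1 and 2 affect only the constants.

*The uniform deviation.* Running many independent copies of the selection rule produces the logarithm in Corollary 2.

THEOREM 3. *Let $x\ge1$, $\varepsilon x\le1/2$ and $b=\lfloor1/(2\varepsilon x)\rfloor$. There are a law $P$ and a deterministic score satisfying* (A1), *with $\omega(d)\le3\varepsilon$ for all $d$, such that*

$$P\Big\{\sup_t\big(H_n(t)-H_D(t)\big)\ge\frac34\varepsilon x-\frac7{\sqrt n}\Big\}\ge\frac12\Big\{1-\Big(1-\frac{e^{-4x}}2\Big)^b\Big\}.$$

PROOF. Take $\gamma=\varepsilon x$, so that $\theta=1$. Let $Z=(V,\eta,Y)$ have independent components, uniform on $\{1,\ldots,N\}$, $\{-1,1\}$ and $[0,1]$, respectively. For $j\le b$, let $I_j=[2(j-1)\gamma,2j\gamma)$, with midpoint $t_j$. Let $f_d^{(j)}$ be the selection rule with signs $\sigma=\eta I\{Y\in I_j\}$ and its own independent Gumbel variables. Put $s(z;d)=y-\eta f_d^{(j)}(v)$ if $y\in I_j$, and $s(z;d)=y$ if $y$ lies in none of the intervals. Then (A1) holds. No point is shifted by more than $\gamma$, so the density of the score is at most three.

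With probability at least $1/2$, the $V_i$ are distinct and the empirical distribution function of the $Y_i$ is uniformly within $2/\sqrt n$ of the true one. Here we use the inequality $P\{\sup|F_n-F|>u\}\le2e^{-2nu^2}$ of [10]. Fix such a sample, and let $n_j$ be the number of $Y_i$ in $I_j$.

Call $j$ *successful* if the $j$th rule has $\Lambda\ge4x$ and at least $qn_j-1$ of these $n_j$ points satisfy $\eta_i\hat c(V_i)=1$. By Lemma 4(iii), the indices are successful independently, each with probability at least $e^{-4x}/2$.

Let $j$ be successful. Almost surely, points outside $I_j$ do not cross $t_j$, and a point in $I_j$ has score at most $t_j$ exactly when $\eta\hat c(V)=1$. Hence $H_D(t_j)=t_j$, while

$$H_n(t_j)\ge\Big(t_j-\gamma-\frac2{\sqrt n}\Big)+q\Big(2\gamma-\frac4{\sqrt n}\Big)-\frac1n\ge t_j+\frac34\gamma-\frac7{\sqrt n}.$$

Fixing the Gumbel variables as before completes the proof. □

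The probability in Theorem 3 is always at least $e^{-4x}/4$, so the term $\omega x$ in Corollary 2 is necessary. For $x=\frac18\log(1/\varepsilon)$ and small $\varepsilon$, it is at least $1/4$. The term $\omega\log(e/\omega)$ is therefore necessary even at fixed confidence.

**6. Concluding remarks.** This paper determines, up to universal constants, what uniform stability implies for the classification error. The cost of fitting is the concave majorant of the margin distribution function at $\varepsilon\log(1/\delta)$, where $\delta$ is the failure probability. The square root in (1.2) is thus an artifact of the surrogate loss. The concave majorant is not an artifact: Theorem 2 shows that mass far from the decision boundary can contribute to the gap.

Zuo and He [18] control their indicators by comparison with a limiting ordering, which requires the fitted ordering to converge uniformly. Here the comparison is between the fits on two nearby samples. No limit is needed, and the results apply when $\varepsilon$ is much larger than $n^{-1/2}$, where the fitted score need not concentrate at all.

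We have not optimized the constants, and we do not know whether the factor $(\log2n)^2$ in Corollary 1 can be removed. The proofs use (A1) for all training sets, so they do not cover algorithms that are stable only on average.
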